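\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[$k$-AP free sets can stay dense for much longer]{Sets without $k$-term progressions can stay dense for much longer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_k(n)$ be the largest size of a subset of $\{1,\ldots,n\}$ with no $k$-term arithmetic progression. We prove that $r_k(n)=(1-o(1))n$ as soon as $k\geq 2^{9\sqrt{\log\log n}}$. Thus, at any fixed density less than $1$, Szemer\'edi's theorem requires an interval of length at least $2^{k^{c\log k}}$, where the constructions in the literature give $2^{k^{1+o(1)}}$. In the same range we determine the asymptotic maximum number of shorter progressions in a set with no $k$-term progression. We also obtain such sets with reciprocal sum $k^{c\log k}$, improve Rankin's lower bound for every large fixed $k$, and show that every set of $n$ integers has a subset of size $(1-o_{k\to\infty}(1))r_k(n)$ with no $k$-term progression.
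\end{abstract}
\maketitle

\section{Introduction}

Call a set of integers \emph{$k$-AP free} if no $k$ distinct elements of it form an arithmetic progression, and write $r_k(n)$ for the maximum size of such a set inside $[n]=\{1,\ldots,n\}$. By Szemer\'edi's theorem \cite{Sz}, for every $k\geq 3$ and $0<\delta<1$ there is a least integer $N(k,\delta)$ such that $r_k(n)<\delta n$ for all $n\geq N(k,\delta)$. This paper is about lower bounds in that theorem. We write $\log$ for the binary logarithm.

For fixed $k$, the rough shape of $r_k(n)$ has become clear. Following the work of Gowers \cite{Gowers}, Kelley and Meka \cite{KM}, and Leng, Sah and Sawhney \cite{LSS}, a recent preprint of OpenAI \cite{OpenAI} gives $r_k(n)\ll_k n\exp(-c_k(\log n)^{\varepsilon_k})$ with $c_k,\varepsilon_k>0$. In the other direction, Rankin \cite{Rankin} extended the construction of Behrend \cite{Behrend} to prove
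\begin{equation}\label{rankin}
r_k(n)\geq n\cdot 2^{-(m2^{(m-1)/2}+o(1))(\log n)^{1/m}},\qquad m=\lceil\log k\rceil.
\end{equation}
See \cite{LL,OB} for later treatments and lower order terms, and \cite{EHPS,ER} for better constants when $k=3$.

Much less is known when the density is fixed and $k$ grows. Gowers' upper bound for $N(k,\delta)$ is fivefold exponential in $k$. The constructions of Behrend and Rankin do not help here, because they discard at least half of the integers for each digit they use. Instead one has a construction from the 1936 paper of Erd\H{o}s and Tur\'an \cite{ET}. If $p\leq k$ is prime, the integers which omit a given digit in base $p$ form a $k$-AP free set. Hence $r_k(p^j)\geq(p-1)^j$, and for large $k$
\begin{equation}\label{ET}
N(k,\delta)\geq k^{c_\delta k}
\end{equation}
with $c_\delta>0$. Lower bounds for van der Waerden numbers, such as those of Berlekamp \cite{Berlekamp} and of Fox and Hunter \cite{FH}, also apply to $N(k,\delta)$ for suitable $\delta$. For fixed $\delta$, however, all the lower bounds that we know of in the literature have the form $2^{k^{1+o(1)}}$. In other words, the dense subsets of $[n]$ which they supply are only guaranteed to avoid progressions of length $(\log n)^{1-o(1)}$.

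The same barrier appears in a problem of Erd\H{o}s \cite{Erdos}. Let $f_{s,k}(n)$ be the largest number of non-trivial $s$-term progressions, counted as sets, in a $k$-AP free set of $n$ integers. Fox and Pohoata \cite{FP} showed that for fixed $k>s\geq3$ the ratio $f_{s,k}(n)/n^2$ lies between two powers of $r_k(n)/n$. So $f_{s,k}(n)$ is $n^{2-o(1)}$, but it is also $o(n^2)$. It is natural to ask how fast $k$ has to grow before $f_{s,k}(n)$ has order $n^2$, and \eqref{ET} shows that $k$ of order $\log n/\log\log n$ is enough.

We show that in both problems much smaller values of $k$ suffice.

\begin{theorem}\label{main}
If $k$ is sufficiently large and $n\leq 2^{k^{(\log k)/70}}$, then
$$r_k(n)\geq\left(1-k^{-1/50}\right)n.$$
In particular, for every fixed $\delta<1$ and all large $k$,
$$N(k,\delta)>2^{k^{(\log k)/70}}.$$
\end{theorem}

Thus one can delete $o(n)$ elements of $[n]$ and destroy every progression of length at least $2^{9\sqrt{\log\log n}}=(\log n)^{o(1)}$. No bound of the form $\exp(k^{C(\delta)})$ can hold in Szemer\'edi's theorem, for any $\delta<1$. For instance, Graham \cite{Graham} conjectured that the two-color van der Waerden numbers are less than $2^{k^2}$. Theorem \ref{main} refutes the density version of this conjecture, though not the conjecture itself.

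Theorem \ref{main} comes from a bound which has the shape of \eqref{rankin}, holds for every $n$, and has a coefficient that tends to zero as $k$ grows.

\begin{theorem}\label{uniform}
Let $k\geq3$ and $m\geq1$ be integers such that
$$c:=90\cdot16^m\,\frac{\log k}{\sqrt k}\leq1.$$
For every $n\geq2$ there is a random $k$-AP free subset of $[n]$ which contains each given element of $[n]$ with probability at least $2^{-12cm(\log n)^{1/m}}$. In particular,
$$r_k(n)\geq n\cdot2^{-12cm(\log n)^{1/m}}.$$
\end{theorem}

To deduce Theorem \ref{main}, take $m=\lfloor(\log k)/16\rfloor$. Then $c\leq k^{-1/4+o(1)}$, and the assumption on $n$ gives $(\log n)^{1/m}\leq k^{8/35+o(1)}$. Each element is therefore omitted with probability at most
\begin{equation}\label{omit}
12cm(\log n)^{1/m}\leq k^{-3/140+o(1)}\leq k^{-1/50}.
\end{equation}

We give two consequences. The first concerns $f_{s,k}(n)$. The second concerns the problem of estimating the largest reciprocal sum of a $k$-AP free set of positive integers (see \cite{EG}). This quantity is finite by \cite{OpenAI}, and Gerver \cite{Gerver} showed in 1977 that it is at least $(1-o(1))k\ln k$.

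\begin{theorem}\label{consequences}
\textup{(i)} If $s\geq3$ is fixed, $n\to\infty$ and $k\geq2^{9\sqrt{\log\log n}}$, then
$$f_{s,k}(n)=(1+o(1))\frac{n^2}{2(s-1)}.$$
\textup{(ii)} For every sufficiently large $k$ there is a $k$-AP free set $A$ of positive integers with
$$\sum_{a\in A}\frac1a\geq\frac12\,k^{(\log k)/70}.$$
\end{theorem}

The method also gives a new bound in the classical setting of fixed $k$. We do not change the exponent $1/\lceil\log k\rceil$ in \eqref{rankin}, but the coefficient there, which exceeds $\sqrt k$, can be lowered by a power of $k$.

\begin{theorem}\label{fixed}
If $k$ is sufficiently large and $n$ is sufficiently large in terms of $k$, then
$$r_k(n)\geq n\cdot2^{-k^{0.47}(\log n)^{1/\lceil\log k\rceil}}.$$
\end{theorem}

Finally, Koml\'os, Sulyok and Szemer\'edi \cite{KSS} proved that any $n$ integers contain a $k$-AP free subset whose size is at least a constant multiple of $r_k(n)$; see also Semchankau \cite{Sem}. Erd\H{o}s asked, for $k=3$, whether this constant can be taken to be $1-o(1)$ (see \cite{EG}). We leave that case open, but show that the constant tends to $1$ as $k$ grows, uniformly in $n$.

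\begin{theorem}\label{arbitrary}
There is an absolute constant $C$ such that, for all $k\geq3$ and $n\geq1$, every set of $n$ integers has a $k$-AP free subset of size at least
$$\left(1-\frac{C\log k}{\sqrt k}\right)r_k(n).$$
\end{theorem}

The recursion behind Theorem \ref{uniform} is Rankin's: split an integer into digits, add their squares, and repeat with polynomials of twice the degree. We use it with random shifts, in the spirit of Green and Wolf \cite{GW} and O'Bryant \cite{OB}. The main point is Lemma \ref{wall}, which prevents carries at a digit while discarding only a small proportion of the integers. Some related ideas come from work on van der Waerden numbers. Green \cite{Green} used sparse random subsets of a torus to meet all long progressions, and Fox and Hunter \cite{FH} had to control progressions that wrap around in order to build very dense progression-free sets in cyclic groups. We also recall, from memory only, a 2026 preprint of OpenAI with a two-color bound of the form $k^{ck}$, in which short periods are treated by dilating by a highly divisible integer. Our proofs do not depend on any of these results.

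We prove Theorem \ref{uniform} in Section 2 and the remaining statements in Section 3.

\section{Proof of Theorem \ref{uniform}}

Throughout, $I=\{0,1,\ldots,k-1\}$, and polynomials have real coefficients unless stated otherwise. For real $x$ we write $\{x\}$ for its fractional part and $\|x\|$ for its distance to the nearest integer. A polynomial $f$ \emph{avoids} a set $F$ if $f(t)\notin F$ for all $t\in I$. When $F\subset\R/\Z$, the values of $f$ are read modulo $1$.

Let $w$ be a positive integer. A \emph{wall of degree $w$ and cost $c$} is a measurable set $F\subset\R$, periodic with some positive integer period, which has the following two properties.
\begin{itemize}
\item The complement of $F$ occupies at least a $2^{-c}$ proportion of each period.
\item If a polynomial $f$ of degree at most $w$ avoids $F$, then $t\mapsto\{f(t)\}$ agrees on $I$ with a polynomial of degree at most $w$.
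\end{itemize}
In the second property, the same conclusion then holds for $t\mapsto\lfloor f(t)\rfloor$.

For example,
\begin{equation}\label{classical}
F=\left\{x\in\R:\ \{x\}\geq2^{-w}\right\}
\end{equation}
is a wall of degree $w$ and cost $w$. Indeed, if $f$ avoids it, then the $(w+1)$-st differences of $\{f(t)\}$ on $I$ are integers of absolute value less than $2^w\cdot2^{-w}$, so they vanish. This is the restriction on digits used by Behrend and Rankin. When $k$ is large compared to $w$, there are far cheaper walls.

\begin{lemma}\label{wall}
Suppose that $c=1440\,w^4(\log k)/\sqrt k\leq1$. Then there is a wall $F$ of degree $w$ and cost $c$. Moreover, every polynomial $f$ of degree at most $w$ which avoids $F$ satisfies
\begin{equation}\label{still}
\big|\{f(t)\}-\{f(0)\}\big|<\tfrac12\qquad\text{for all }t\in I.
\end{equation}
\end{lemma}

A sparse random subset of the circle meets every polynomial sequence that takes many different values. It cannot meet all the periodic ones, such as the translates of $t/3$, and these do wrap around the circle. We will exclude them by also testing $f/\lambda$ against a second random set, where $\lambda$ is divisible by high powers of all small primes.

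We need two lemmas for this. An \emph{$M$-cell} is an arc $[a/M,(a+1)/M)$ of $\R/\Z$ with $a\in\Z$. A polynomial $f$ \emph{visits} a cell if $f(t)$ lies in it modulo $1$ for some $t\in I$. It is important that the next bound depends only logarithmically on $M$.

\begin{lemma}\label{random}
Let $M\geq k^w$ be an integer and let $0<\beta\leq1$. There is a union $E$ of $M$-cells, of measure at most $\beta$, such that every polynomial of degree at most $w$ which avoids $E$ visits at most $B=40w(\log M)/\beta$ of the $M$-cells.
\end{lemma}

\begin{proof}
Let $\mathcal N$ consist of the polynomials of degree at most $w$ whose coefficients are multiples of $1/(Mk^w)$ in $[0,1)$. Then $|\mathcal N|=(Mk^w)^{w+1}\leq M^{4w}$. Form $E_0$ by taking each cell independently with probability $\beta/4$. A member of $\mathcal N$ which visits more than $B/2$ cells avoids $E_0$ with probability at most
$$e^{-\beta B/8}=e^{-5w\log M}\leq M^{-5w}.$$
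So the probability that any such member avoids $E_0$ is at most $M^{-w}\leq1/3$. By Markov's inequality, $E_0$ has measure greater than $\beta/2$ with probability at most $1/2$. Fix $E_0$ for which neither event occurs, and put $E=E_0\cup(E_0+1/M)$.

Suppose that $f$ has degree at most $w$ and avoids $E$. We may reduce its coefficients modulo $1$. Rounding them down gives $f_0\in\mathcal N$ with
$$0\leq f(t)-f_0(t)<\frac{1+t+\cdots+t^w}{Mk^w}\leq\frac1M\qquad(t\in I).$$
Thus $f(t)$ lies in the cell of $f_0(t)$ or in the next one. It follows that $f_0$ avoids $E_0$. Hence $f_0$ visits at most $B/2$ cells, and $f$ visits at most $B$.
\end{proof}

The second lemma says that a polynomial which visits few cells is nearly rational.

\begin{lemma}\label{rational}
Let $k\geq2w$ and $R=k^{w^2}$. Suppose that a polynomial $f$ of degree at most $w$ visits fewer than $k/w$ of the $M$-cells. Then there is $g\in\Q[t]$ of degree at most $w$, with $g(0)=0$, whose coefficients have a common denominator at most $R$, and which satisfies
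$$|f(t)-f(0)-g(t)|\leq R^2/M\qquad(t\in I).$$
\end{lemma}

\begin{proof}
By the pigeonhole principle there are $t_0<\cdots<t_w$ in $I$ at which $f$ lies in the same cell. Choose integers $a_0=0,a_1,\ldots,a_w$ with $|f(t_i)-f(t_0)-a_i|<1/M$, and set
$$\ell_i(t)=\prod_{j\neq i}\frac{t-t_j}{t_i-t_j},\qquad G=\sum_{i=0}^wa_i\ell_i.$$
The coefficients of $G$ have the common denominator $\prod_{i<j}(t_j-t_i)\leq k^{w(w+1)/2}\leq R$. Since $|\ell_i|\leq k^w$ on $I$, Lagrange interpolation applied to $f-f(t_0)-G$, which vanishes at $t_0$, gives
$$|f(t)-f(t_0)-G(t)|\leq wk^w/M\qquad(t\in I).$$
Now take $g=G-G(0)$ and use $2wk^w\leq k^{w+1}\leq R^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wall}]
The hypothesis implies $k\geq2w$ and $\sqrt k\geq6$. Put $\beta=c/6=240w^4(\log k)/\sqrt k$ and $R=k^{w^2}$. Let $\lambda$ be the product, over all primes $p\leq\sqrt k$, of the largest power of $p$ not exceeding $R$. Then $\lambda\leq R^{\sqrt k}$. Set
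$$M_1=R^6,\qquad M_2=\lambda R^6\leq R^{2\sqrt k}.$$
Apply Lemma \ref{random} with $M_1$ and with $M_2$ to obtain sets $E_1$ and $E_2$ of measure at most $\beta$. The corresponding bounds on the number of cells are
\begin{equation}\label{cells}
B_1=\frac{40w\log M_1}{\beta}=\frac{\sqrt k}{w},\qquad B_2=\frac{40w\log M_2}{\beta}\leq\frac{k}{3w}.
\end{equation}
Define
$$F=\left\{x\in\R:\ x\bmod1\in E_1,\ \text{ or }\ (x/\lambda)\bmod1\in E_2,\ \text{ or }\ \|x\|\leq R^{-4}\right\}.$$
This set has period $\lambda$ and density at most $2\beta+2R^{-4}\leq c/2$. As $c\leq1$, its complement has density at least $1-c/2\geq2^{-c}$.

Let $f$ be a polynomial of degree at most $w$ which avoids $F$. Then $f$ visits at most $B_1$ of the $M_1$-cells, and $f/\lambda$ visits at most $B_2$ of the $M_2$-cells. By \eqref{cells}, Lemma \ref{rational} applies to both. It gives rational polynomials $g$ and $h$ of degree at most $w$, each vanishing at $0$ and each with a common denominator at most $R$, such that for all $t\in I$
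\begin{equation}\label{approx}
|f(t)-f(0)-g(t)|\leq R^{-4},\qquad|f(t)-f(0)-\lambda h(t)|\leq R^{-4}.
\end{equation}
For $t\in I$, the rational number $g(t)-\lambda h(t)$ has denominator at most $R^2$ and absolute value at most $2R^{-4}<R^{-2}$, so it is zero. Since $k>w$, we conclude that $g=\lambda h$.

Let $q\leq R$ be the least common denominator of the coefficients of $g$. We claim that $q=1$. If $p\leq\sqrt k$ is prime, then every power of $p$ dividing the denominator of $h$ is at most $R$, and so divides $\lambda$. As $g=\lambda h$, such a prime does not divide $q$.

Suppose next that a prime $p>\sqrt k$ divides $q$. The reduction of $qg$ modulo $p$ is a nonzero polynomial, by the minimality of $q$, and has constant term zero. Its degree is therefore between $1$ and $w$, and it takes each value at most $w$ times on $\Z/p\Z$. The set $I$ contains $\min(p,k)>\sqrt k$ distinct residues modulo $p$. So on $I$ the polynomial $qg$ takes more than $\sqrt k/w=B_1$ values modulo $p$, and hence $g$ takes more than $B_1$ values modulo $1$. These values are at least $1/q\geq1/R$ apart on the circle. By \eqref{approx}, the corresponding values of $f$ are at least $R^{-1}-2R^{-4}>1/M_1$ apart. Then $f$ visits more than $B_1$ of the $M_1$-cells, which is a contradiction. This proves the claim.

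Thus $g\in\Z[t]$. The polynomial $e=f-f(0)-g$ has degree at most $w$, and on $I$ it satisfies $|e(t)|\leq R^{-4}<\|f(0)\|$, because $f(0)\notin F$. Therefore
$$\{f(t)\}=\{f(0)\}+e(t)\qquad(t\in I).$$
This shows that $F$ is a wall and also gives \eqref{still}.
\end{proof}

We now turn to the construction of the set. A random set $A\subset\Z$ is \emph{$(w,n)$-good} if every outcome has the following property: whenever $f$ is a polynomial of degree at most $w$ with $f(t)\in A$ and $|f(t)-f(0)|<n$ for all $t\in I$, the polynomial $f$ is constant on $I$. We say that $A$ has \emph{cost $c$} if $\mathbb P(x\in A)\geq2^{-c}$ for every integer $x$. Both properties persist when $n$ is decreased or $c$ is increased. If $A$ is $(1,n)$-good, then $A\cap[n]$ is $k$-AP free.

\begin{lemma}\label{step}
Let $F$ be a wall of degree $w$ and cost $c$, and let $D\geq1$ and $L\geq2$ be integers.
\begin{enumerate}
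\item[\textup{(a)}] If $F$ is the wall from Lemma \ref{wall}, then there is a $(w,2^D)$-good random set of cost $cD$.
\item[\textup{(b)}] If $2w<k$ and there is a $(2w,DL^2)$-good random set $A'$ of cost $c'$, then there is a $(w,L^D)$-good random set of cost $cD+c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a period of $F$, and choose $u_1,\ldots,u_D$ independently and uniformly from the real interval $[0,\lambda)$. Given $x\in\Z$, put $x_0=x$ and define, for $1\leq i\leq D$,
$$z_i=\frac{x_{i-1}}{L}+u_i,\qquad x_i=\lfloor z_i\rfloor,\qquad y_i=x_{i-1}-Lx_i+\lfloor Lu_i\rfloor.$$
Then $y_i=\lfloor L\{z_i\}\rfloor\in\{0,\ldots,L-1\}$, so the $y_i$ are shifted digits of $x$ in base $L$. Let $A_0$ be the set of integers $x$ with $z_i\notin F$ for all $i$. For fixed $x$, the number $x_{i-1}$ depends only on $u_1,\ldots,u_{i-1}$. Conditionally on these, $z_i$ is uniform modulo $\lambda$. Hence $A_0$ has cost $cD$.

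Suppose that $f$ has degree at most $w$ and $f(I)\subset A_0$. Write $x_i(t)$, $y_i(t)$ and $z_i(t)$ for the numbers attached to $x=f(t)$. If $x_{i-1}(t)$ agrees on $I$ with a polynomial of degree at most $w$, then so does $z_i(t)$. The latter polynomial avoids the wall $F$, so $x_i(t)$ and $y_i(t)$ also agree on $I$ with polynomials of degree at most $w$. By induction this holds for every $i$.

If in addition all the $y_i(t)$ are constant on $I$, then
$$x_{i-1}(t)-x_{i-1}(0)=L\big(x_i(t)-x_i(0)\big)$$
for each $i$, and so $L^D$ divides $f(t)-f(0)$. When $|f(t)-f(0)|<L^D$ on $I$, this forces $f$ to be constant on $I$. In both parts it therefore suffices to make the digits constant.

For (a), take $L=2$ and $A=A_0$. The fractional parts $\{z_i(t)\}$ and $\{z_i(0)\}$ differ by $0$ or $1/2$, since $x_{i-1}(t)$ is an integer. By \eqref{still} they are equal, so $y_i(t)$ is constant on $I$.

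For (b), take $A'$ independent of the $u_i$, and let
$$A=\left\{x\in A_0:\ y_1^2+\cdots+y_D^2\in A'\right\}.$$
Conditioning on the $u_i$ shows that $A$ has cost $cD+c'$. Suppose that $f(I)\subset A$, and let $Y_i$ be the polynomial of degree at most $w$ which agrees with $y_i(t)$ on $I$. Then $S=Y_1^2+\cdots+Y_D^2$ has degree at most $2w$, and its values on $I$ lie in $A'\cap[0,DL^2)$. So $S$ is constant on $I$, and hence on $\R$, because $2w<k$. Each $Y_i$ is then bounded on $\R$, and is therefore constant.
\end{proof}

To finish the proof of Theorem \ref{uniform}, note that its constant is
$$c=1440\,(2^{m-1})^4\,\frac{\log k}{\sqrt k}\leq1.$$
So $2^{m-1}<k$, and Lemma \ref{wall} supplies walls of cost $c$ in all degrees $w\leq2^{m-1}$. Let
$$d=\max\left(4,\big\lceil(\log n)^{1/m}\big\rceil\right)\leq4(\log n)^{1/m},\qquad D=3d.$$
We show by induction that for $1\leq j\leq m$ there is a $(2^{m-j},2^{3d^j})$-good random set of cost $3cdj$. The case $j=1$ is Lemma \ref{step}(a). To pass from $j<m$ to $j+1$, apply Lemma \ref{step}(b) with $w=2^{m-j-1}$ and $L=2^{d^j}$. Since $3d\leq2^d$, we have $DL^2\leq2^{3d^j}$, while $L^D=2^{3d^{j+1}}$, as required.

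As $2^{3d^m}\geq n$, the case $j=m$ gives a $(1,n)$-good random set of cost $3cdm\leq12cm(\log n)^{1/m}$. Its intersection with $[n]$ has the properties claimed in Theorem \ref{uniform}. \qed

\section{Proofs of Theorems \ref{consequences}, \ref{fixed} and \ref{arbitrary}}

\begin{proof}[Proof of Theorem \ref{consequences}]
In (i) we have $k\to\infty$ and $(\log k)^2/70\geq\log\log n$, so Theorem \ref{main} gives a $k$-AP free set obtained by deleting $o(n)$ elements of $[n]$. The interval $[n]$ contains $n^2/(2(s-1))+O_s(n)$ progressions of length $s$, and each element lies in at most $sn$ of them. Thus only $o(n^2)$ progressions are lost. Adding sufficiently large integers one at a time brings the size back to $n$ without creating a $k$-term progression. This proves the lower bound.

The upper bound is a known fact about arbitrary sets of $n$ integers, and we include its short proof. Split the set, in increasing order, into $s-1$ blocks of size at most $\lceil n/(s-1)\rceil$. For an increasing $s$-term progression, let $b(i)$ be the index of the block containing its $i$-th term, and let $i$ be maximal with $b(i)\geq i$. Then $i<s$ and $i\leq b(i)\leq b(i+1)\leq i$. So the $i$-th and $(i+1)$-st terms both lie in block $i$. This pair determines the progression, and there are at most
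$$(s-1)\binom{\lceil n/(s-1)\rceil}{2}=\frac{n^2}{2(s-1)}+O_s(n)$$
such pairs.

For (ii), take $n=\lfloor2^{k^{(\log k)/70}}\rfloor$. By \eqref{omit}, the random set from Theorem \ref{uniform} has expected reciprocal sum at least
$$(1-k^{-1/50})\ln(n+1)\geq(1-k^{-1/50})(\ln2)\,k^{(\log k)/70}.$$
This exceeds $\frac12k^{(\log k)/70}$ when $k$ is large.
\end{proof}

For fixed $k$ we run the recursion to its full depth, using the new walls in low degrees and the classical ones in high degrees.

\begin{proof}[Proof of Theorem \ref{fixed}]
Put $\ell=\log k$ and $m=\lceil\ell\rceil$, so that $2^{m-1}<k$. For $0\leq j\leq m-2$, let $c_j=1440\cdot16^j\ell/\sqrt k$ if this number is at most $1$, and let $c_j=2^j$ otherwise. By Lemma \ref{wall} and \eqref{classical}, there is a wall of degree $2^j$ and cost $c_j$. The change from the first case to the second occurs at $j=\ell/8+O(\log\ell)$. Hence $P=\prod_{j=0}^{m-2}(2c_j)$ satisfies
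\begin{equation}\label{product}
\log P=\sum_{0\leq j\leq\ell/8}\left(4j-\frac\ell2\right)+\sum_{\ell/8<j\leq\ell}j+O(\ell\log\ell)=\frac{59}{128}\ell^2+O(\ell\log\ell).
\end{equation}

Now fix $k$, let $n\to\infty$, and put $T=\lceil2(P\log n)^{1/m}\rceil$. A uniformly random residue class modulo $2^T$ is $(2^{m-1},2^T)$-good and has cost $T$. Starting from this set, apply Lemma \ref{step}(b) with $w=2^j$ for $j=m-2,\ldots,0$. If the current set is $(2^{j+1},n')$-good, we take
$$D=\lfloor T/c_j\rfloor,\qquad L=\left\lfloor\sqrt{n'/D}\right\rfloor.$$
At each stage $\log n'\geq T$ and $\log D=O_k(\log T)$. So the step multiplies $\log n'$ by $(1-o(1))T/(2c_j)$, and it adds at most $T$ to the cost. We end with a $(1,n')$-good set of cost $mT$, where
$$\log n'=(1-o(1))T^m/P\geq\log n.$$
Therefore $r_k(n)\geq n\cdot2^{-3mP^{1/m}(\log n)^{1/m}}$ for large $n$. By \eqref{product}, $3mP^{1/m}=k^{59/128+o(1)}$ as $k\to\infty$, and $59/128<0.47$.
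\end{proof}

The last proof needs only walls of degree one. They let us map almost all of an arbitrary set into a short interval, in a way that preserves $k$-term progressions.

\begin{proof}[Proof of Theorem \ref{arbitrary}]
By increasing $C$, we may assume that $k$ is large. Let $X$ be a set of $n$ integers, and put $K=\lfloor\sqrt k\rfloor$ and $T=Kn$. Let $F$ be the wall of degree one from Lemma \ref{wall}. It has some period $\lambda$ and density $\gamma=O((\log k)/\sqrt k)$. Choose $\theta\in[0,1)$ and $u,v\in[0,\lambda)$ independently and uniformly, and define
$$z(x)=\{\theta x+u\},\qquad\phi(x)=\lfloor Tz(x)+v\rfloor-\lfloor v\rfloor\in\{0,1,\ldots,T\}.$$
Let $X'$ consist of those $x\in X$ for which $\theta x+u\notin F$, $Tz(x)+v\notin F$, and $\phi(x)\neq\phi(x')$ for all other $x'\in X$. For distinct integers $x$ and $x'$, the equality $\phi(x)=\phi(x')$ implies $\|\theta(x-x')\|<1/T$, an event of probability at most $2/T$. We can therefore fix $\theta,u,v$ such that
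$$|X'|\geq(1-2\gamma-2/K)\,n.$$
Along any $k$-term progression in $X'$, the wall property shows first that $z$ is linear and then that $\phi$ is linear. Since $\phi$ is injective on $X'$, it maps non-trivial $k$-term progressions in $X'$ to non-trivial $k$-term progressions.

Next, take a prime $p$ with $k/2<p\leq k$ and a $k$-AP free set $U\subset[n]$ of size $r_k(n)$. As in the construction of Erd\H{o}s and Tur\'an, the set
$$V=\{p(a-1)+j:\ a\in U,\ 1\leq j\leq p-1\}\subset[pn]$$
is $k$-AP free. Indeed, a $k$-term progression in $V$ contains no multiple of $p$, so its difference is divisible by $p$. Its terms then have the same $j$ and give a progression in $U$.

Choose $b$ uniformly from $\{1-T,\ldots,pn\}$. The set $\{x\in X':\phi(x)+b\in V\}$ is always $k$-AP free, and it contains each element of $X'$ with probability $|V|/(pn+T)$. Its expected size is at least
$$\left(1-2\gamma-\frac2K\right)\frac{p-1}{p+K}\,r_k(n)=\left(1-O\left(\frac{\log k}{\sqrt k}\right)\right)r_k(n),$$
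and some choice of $b$ attains this bound.
\end{proof}

\end{document}
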